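\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\Sing}{Sing}

\title[Partial regularity for charged droplets]{A short proof of partial regularity for a model of charged droplets}
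\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the partial regularity theorem of De Philippis, Hirsch and Vescovo for the Muratov--Novaga model of charged droplets, and of the accompanying $\eps$-regularity theorem. We write the electrostatic energy as the reciprocal of a capacity, and we show by compactness that, away from a small closed set, a droplet is an almost minimizer of the perimeter in the classical sense. No excess decay for the coupled problem is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the model}
Surface tension tends to make a liquid drop round, while an electric charge tends to pull it apart. Rayleigh's description of this competition \cite{Rayleigh} leads to a variational problem which has no solution for any positive charge, as Goldman, Novaga and Ruffini showed in \cite{GNR15}. Muratov and Novaga \cite{MN} restored existence in a bounded container by including the screening due to free ions. We recall their model.

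Let $n\ge3$, and fix a permittivity $\beta\ge1$, a screening constant $K>0$ and a charge $Q\ge0$. Let $D^1(\R^n)\subset L^{2n/(n-2)}(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla u\|_{L^2}$. For a bounded set $E$ of positive measure put $a_E:=\1_{E^c}+\beta\1_E$, and let $\A(E)$ consist of the pairs $(u,\rho)\in D^1(\R^n)\times L^2(\R^n)$ with
\[
-\Div(a_E\nabla u)=\rho,\qquad \rho\1_{E^c}=0,\qquad \int\rho=1 .
\]
The electrostatic energy of $E$ is
\begin{equation}\label{e:G}
\G(E):=\inf_{(u,\rho)\in\A(E)}\Bigl\{\int_{\R^n}a_E|\nabla u|^2+K\int_E\rho^2\Bigr\}.
\end{equation}
It is attained by a unique pair $(u_E,\rho_E)$, see Proposition~\ref{p:cap}. Given a container $B_R=B_R(0)$ and a volume $0<V\le|B_R|$, the problem is
\begin{equation}\label{e:problem}\tag{$\mathcal P$}
\min\bigl\{P(E)+Q^2\G(E):\ E\subset B_R,\ |E|=V\bigr\},
\end{equation}
where $P$ is the perimeter. We follow \cite{Maggi} for sets of finite perimeter. Thus $\partial^*E$ is the reduced boundary and $\nu_E$ is the outer normal, and we choose representatives for which $\partial E$ is the support of $D\1_E$. Inclusions between such sets are understood up to null sets.

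\subsection{Main results}
Our purpose is to give a simpler proof of the following theorem of De Philippis, Hirsch and Vescovo \cite[Theorem 1.1]{DHV}.

\begin{theorem}\label{thm:main}
For every $n\ge3$ and $B\ge1$ there is $\eta=\eta(n,B)>0$ such that the following holds. Every minimizer $E$ of \eqref{e:problem} with $\beta\le B$ admits a closed set $\Sigma_E\subset\partial E$ with $\Hf^{n-1-\eta}(\Sigma_E)=0$ for which $\partial E\setminus\Sigma_E$ is a hypersurface of class $C^{1,\vartheta}$ for every $\vartheta\in(0,1/2)$.
\end{theorem}

Points of contact with $\partial B_R$ are included. Our proof does not pass through the $\eps$-regularity theorem \cite[Theorem 1.2]{DHV}, but it gives that result too, with a threshold independent of $R$. To state it, introduce the excess and the normalized Dirichlet energy,
\[
\e_E(x,r):=\min_{|\nu|=1}\frac1{r^{n-1}}\int_{\partial^*E\cap B_r(x)}\frac{|\nu_E-\nu|^2}{2}\,d\Hf^{n-1},
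\qquad
D_E(x,r):=\frac1{r^{n-1}}\int_{B_r(x)}|\nabla u_E|^2 .
\]

\begin{theorem}\label{thm:eps}
Let $n\ge3$, $V,A>0$ and $\vartheta\in(0,1/2)$. There is $\eps_{\rm reg}=\eps_{\rm reg}(n,V,A,\vartheta)>0$ such that the following holds. If $E$ minimizes \eqref{e:problem} with $\beta+K+K^{-1}+Q\le A$, if $x\in\partial E$, and if
\[
r+\e_E(x,r)+Q^2D_E(x,r)\le\eps_{\rm reg},
\]
then, in suitable coordinates, $E$ agrees in $B_{r/2}(x)$ with the epigraph of a $C^{1,\vartheta}$ function.
\end{theorem}

Mukoseeva and Vescovo \cite{MV} later used this theorem to prove that the regular part is $C^\infty$ and that minimizers are balls when $Q$ is small.

\subsection{Strategy of the proof and plan of the paper}
Set
\begin{equation}\label{e:W}
W_E(x,r):=r+Q^2D_E(x,r).
\end{equation}
In a small ball $B_r(x)$, a minimizer fails to minimize the perimeter by at most $Cr^{n-1}W_E(x,r)$. Tamanini's classical theorem \cite{Tam82} applies if $W_E$ decays locally uniformly like a power of $r$. As noted in \cite[Section 4]{DHV}, linear elliptic theory gives this decay when $\beta$ is close to $1$. For large $\beta$ it does not: the decay of $W_E$ depends on the regularity of $\partial E$, which in turn depends on the decay of $W_E$. This circle is the difficulty of the problem.

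In \cite{DHV} it is broken by rebuilding De Giorgi's theory for the coupled problem. One first proves a uniform bound on $Q^2D_E$ and lower density estimates for $E$ and its perimeter. These lead to a height bound, a Lipschitz and a harmonic approximation, a Caccioppoli inequality, and finally the decay of the excess. Excess decay is also the route taken for the optimal design problems of \cite{AB}, see \cite{Lin,FJ,EL}.

We use none of these steps. For $W_E$ to decay, the flatness of $E$ need not improve. It only has to stay below a fixed dimensional threshold, and it may be measured in $L^1$. Indeed, if $W_E$ is very small, then $E$ is close to a perimeter minimizer $F$, and the threshold makes the center of the ball a nonsingular point of $F$. At \emph{some} smaller scale $F$ is again below the threshold and the limit potential has lost most of its normalized energy, so the same holds for $E$. This is Proposition~\ref{p:step}, and it can be iterated. Since the new scale may depend on $F$, qualitative information on the limit suffices. Since we do not require the center to lie on $\partial E$, and we count empty and full balls as flat, no density estimate is needed to keep the boundary from disappearing in the limit.

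The preliminary work is also shorter. In Section~\ref{s:G} we show that $1/\G$ is a capacity, defined by an unconstrained minimum problem. In Section~\ref{s:vol} we remove the volume constraint by shrinking a competitor or adding a ball to it. This replaces the diffeomorphisms and the concentration-compactness argument of \cite[Section 3]{DHV}. Section~\ref{s:comp} recalls the classical theory and two compactness lemmas, Section~\ref{s:decay} proves the decay of $W_E$, and Section~\ref{s:proofs} concludes. Beyond basic facts on Sobolev and $BV$ functions and on Hausdorff measures, we quote two results. Tamanini's theorem concerns the perimeter alone. Meyers' theorem concerns linear equations alone, and we use it only to define $\eta$.

Several ideas come from earlier work. That flatness persists under weak almost minimality conditions was shown by Ambrosio and Paolini \cite{AP} and by Goldman, Novaga and Ruffini \cite{GNR21}. For a different model of charged drops, the latter authors also pass from flatness to a better almost minimality property and then to the classical theory \cite{GNR22}. In \cite{AP,GNR21} the deviation from minimality is assumed small at all small scales, whereas here its smallness must be propagated together with the flatness. The decay of the Dirichlet energy near a flat interface is the starting point of Fusco and Julin \cite{FJ}. Our estimate of the exceptional set follows \cite{FJ} and \cite[Section 8]{DHV}, and rests on a blow-up argument of Federer; see \cite{DF} for another approach. The monotonicity of $\G$ and the local forms of \eqref{e:out} and \eqref{e:local} appear in \cite{DHV} with different proofs, and dual formulations of $\G$ are used in \cite{MV}. Restoring a volume by moving an interior ball goes back to Gonzalez, Massari and Tamanini \cite{GMT}.

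\section{Properties of the energy $\G$}\label{s:G}

In this section all sets are bounded and have positive measure. Define
\[
J_E(v):=\int_{\R^n}a_E|\nabla v|^2+\frac1K\int_E(1-v)^2,
\qquad
\cp(E):=\min_{v\in D^1(\R^n)}J_E(v).
\]
The functional $J_E$ is continuous, coercive and strictly convex, so it has a unique minimizer $v_E$. By truncation $0\le v_E\le1$, and clearly $0<\cp(E)\le J_E(0)=|E|/K$. The classical duality between capacity and equilibrium energy takes the following form.

\begin{proposition}\label{p:cap}
We have $\G(E)=1/\cp(E)$, and the unique optimal pair in \eqref{e:G} is
\begin{equation}\label{e:pair}
u_E=\frac{v_E}{\cp(E)},\qquad \rho_E=\frac{(1-v_E)\1_E}{K\cp(E)} .
\end{equation}
\end{proposition}

\begin{proof}
The function $v=v_E$ solves $-\Div(a_E\nabla v)=K^{-1}(1-v)\1_E$. Testing with $v$ gives $\cp(E)=K^{-1}\int_E(1-v)$. Hence the pair \eqref{e:pair} lies in $\A(E)$, and its energy is $J_E(v)/\cp(E)^2=1/\cp(E)$. For any $(u,\rho)\in\A(E)$, the Cauchy--Schwarz inequality gives
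\[
1=\int\rho=\int a_E\nabla u\cdot\nabla v+\int_E\rho(1-v)
\le\Bigl(\int a_E|\nabla u|^2+K\int_E\rho^2\Bigr)^{1/2}\cp(E)^{1/2}.
\]
So \eqref{e:pair} is optimal. It is the only optimal pair by strict convexity.
\end{proof}

\begin{lemma}\label{l:cap}
If $0<\lambda\le1$, then $\cp(\lambda E)\ge\lambda^n\cp(E)$. If $F\subset E$, then
\begin{equation}\label{e:capdiff}
0\le\cp(E)-\cp(F)\le\int_{E\setminus F}\Bigl(\beta(\beta-1)|\nabla v_E|^2+\frac1K\Bigr).
\end{equation}
In particular, enlarging a set does not increase $\G$.
\end{lemma}

\begin{proof}
Under dilation the two terms of $J_E$ scale by $\lambda^{n-2}$ and $\lambda^n$, which proves the first claim. The lower bound in \eqref{e:capdiff} follows from $J_F\le J_E$. For the upper bound, expand the quadratic functional $J_E$ at its minimizer:
\begin{align*}
\cp(E)+\beta\int_{E\setminus F}|\nabla v_F-\nabla v_E|^2&\le J_E(v_F)\\
&=\cp(F)+\int_{E\setminus F}\Bigl((\beta-1)|\nabla v_F|^2+\frac{(1-v_F)^2}K\Bigr).
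\end{align*}
Now use $(1-v_F)^2\le1$ and the identity
\[
(\beta-1)|\nabla v_F|^2-\beta|\nabla v_F-\nabla v_E|^2=\beta(\beta-1)|\nabla v_E|^2-|\nabla v_F-\beta\nabla v_E|^2 .\qedhere
\]
\end{proof}

\section{Volume adjustments and local variations}\label{s:vol}

\begin{convention}
From now on $n$, $V$ and $A$ are fixed, and a \emph{minimizer} means a solution of \eqref{e:problem} with $\beta+K+K^{-1}+Q\le A$ and arbitrary $R$. A positive constant is \emph{universal} if it depends only on $n$, $V$ and $A$. The letter $C$ denotes universal constants.
\end{convention}

The capacity does not increase if $(\beta,K)$ is replaced by $(1,A)$, and it is monotone and translation invariant. Therefore
\begin{equation}\label{e:Gbound}
\G(F)\le C\qquad\text{whenever $F$ contains a ball of universal radius.}
\end{equation}
Comparing a minimizer $E$ with the centered ball of volume $V$, we get
\begin{equation}\label{e:energy}
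P(E)+Q^2\G(E)\le C .
\end{equation}

We begin with outward variations. They need not stay in the container.

\begin{lemma}\label{l:out}
There is a universal $\Lambda_0$ such that, for every minimizer $E$ and every bounded set $F\supset E$,
\begin{equation}\label{e:out}
P(E)\le P(F)+\Lambda_0|F\setminus E| .
\end{equation}
\end{lemma}

\begin{proof}
Intersecting with the convex set $B_R$ does not increase the perimeter, so we may assume $F\subset B_R$. Let $\lambda=(V/|F|)^{1/n}\le1$. Then $\lambda F$ is admissible in \eqref{e:problem} and $P(\lambda F)\le P(F)$. By Lemma~\ref{l:cap},
\[
\G(\lambda F)\le\lambda^{-n}\G(F)\le\Bigl(1+\frac{|F\setminus E|}{V}\Bigr)\G(E).
\]
The minimality of $E$ and \eqref{e:energy} give the claim.
\end{proof}

\begin{lemma}\label{l:ball}
There is a universal $r_0$ such that every minimizer $E$ contains a ball of radius $3r_0$. Consequently $0\le\rho_E\le C$.
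\end{lemma}

\begin{proof}
Fix $y\in\R^n$ and let $m(t)=|B_t(y)\setminus E|$. For almost every $t$, inequality \eqref{e:out} with $F=E\cup B_t(y)$ reads $P(E,B_t(y))\le m'(t)+\Lambda_0m(t)$. By the isoperimetric inequality,
\[
n|B_1|^{\frac1n}m(t)^{1-\frac1n}\le P(B_t(y)\setminus E)=P(E,B_t(y))+m'(t)\le2m'(t)+\Lambda_0m(t).
\]
If $t\le n/(2\Lambda_0)$, the last term is at most half of the left-hand side. In this range we thus have $(m^{1/n})'\ge|B_1|^{1/n}/4$ almost everywhere on $\{m>0\}$.

Suppose that $t\le n/(2\Lambda_0)$ and that $E$ contains no ball of radius $t/2$. Then $m(t/2)>0$ for every $y$, and integration over $(t/2,t)$ gives $|B_t(y)\setminus E|\ge8^{-n}|B_t|$. The relative isoperimetric inequality now yields
\[
|E\cap B_t(y)|\le Ct\,P(E,B_t(y))\qquad\text{for all }y\in\R^n .
\]
Integrating in $y$ we find $V\le CtP(E)$. By \eqref{e:energy} this is false for a small universal $t$, and we set $r_0=t/6$. The bound on $\rho_E$ follows from \eqref{e:pair} and \eqref{e:Gbound}.
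\end{proof}

We measure how far a set $F$ is from minimizing the perimeter by the scale invariant quantity
\[
\Psi_F(x,r):=r^{1-n}\sup\bigl\{P(F,B_r(x))-P(G,B_r(x)):\ F\Delta G\Subset B_r(x)\bigr\}.
\]

\begin{proposition}\label{p:local}
For every minimizer $E$, every $x\in\R^n$ and every $r\le r_0$,
\begin{equation}\label{e:Psi}
\Psi_E(x,r)\le C\,W_E(x,r).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ have finite perimeter with $E\Delta F\Subset B_r(x)$, and put $G=E\cap F$. A ball of radius $3r_0$ contains a ball of radius $r_0$ disjoint from $B_r(x)$. So, by Lemma~\ref{l:ball}, $G$ contains a ball $B^0$ of radius $r_0$. The balls $B^\tau=(1-\tau)B^0+\tau B_R$, $\tau\in[0,1]$, lie in $B_R$ and have radius at least $r_0$. The volume $|G\cup B^\tau|$ varies continuously from $|G|\le V$ to $|B_R|\ge V$. Choose $\tau$ with $|G\cup B^\tau|=V$, that is, $|B^\tau\setminus G|=|E\setminus F|$.

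Write $B^\tau=B_t(z)$. The divergence theorem for the field $y\mapsto(y-z)/t$ gives $P(G\cap B^\tau)\ge\frac nt|G\cap B^\tau|$, while $P(B^\tau)=\frac nt|B^\tau|$. Hence
\[
P(G\cup B^\tau)\le P(G)+P(B^\tau)-P(G\cap B^\tau)\le P(G)+\frac n{r_0}|E\setminus F| .
\]
By Lemma~\ref{l:cap}, \eqref{e:Gbound} and the bound $|\nabla v_E|\le(V/K)|\nabla u_E|$,
\[
\G(G\cup B^\tau)-\G(E)\le\G(G)-\G(E)=\frac{\cp(E)-\cp(G)}{\cp(E)\cp(G)}\le C\int_{E\setminus F}\bigl(1+|\nabla u_E|^2\bigr).
\]
Since $G\cup B^\tau$ is admissible in \eqref{e:problem}, we obtain
\[
P(E)\le P(E\cap F)+C\int_{E\setminus F}\bigl(1+Q^2|\nabla u_E|^2\bigr).
\]
Add \eqref{e:out} for the set $E\cup F$, and use $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$. The result is
\begin{equation}\label{e:local}
P(E)\le P(F)+C\int_{E\Delta F}\bigl(1+Q^2|\nabla u_E|^2\bigr),
\end{equation}
which implies \eqref{e:Psi}.
\end{proof}

\section{Almost minimal sets and compactness}\label{s:comp}

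We write $\Sing F:=\partial F\setminus\partial^*F$. A set $F$ is \emph{perimeter minimizing in $B_1$} if $\Psi_F(0,1)=0$. Given $\alpha\in(0,1)$, it is \emph{$\alpha$-almost minimal} in an open set $\Omega$, with constants $M,\bar r>0$, if
\[
\Psi_F(x,r)\le Mr^\alpha\qquad\text{whenever }B_r(x)\subset\Omega\text{ and }r\le\bar r .
\]
The next statement is \cite[Theorem 1]{Tam82}, see also \cite{Tam84}. It extends to almost minimal sets the theory of De Giorgi, Simons and Federer.

\begin{theorem}[Tamanini]\label{t:tam}
Let $\alpha\in(0,1)$ and let $\Omega\subset\R^n$ be open.
\begin{enumerate}[\upshape(i)]
\item If $F$ is $\alpha$-almost minimal in $\Omega$, then $\Omega\cap\partial^*F$ is a $C^{1,\alpha/2}$ hypersurface, relatively open in $\partial F$. Moreover $\Hf^d(\Omega\cap\Sing F)=0$ for all $d>\max\{n-8,0\}$.
\item Let $F_k$ be $\alpha$-almost minimal in $\Omega$ with constants independent of $k$. Assume that $F_k\to F$ in $L^1_{\rm loc}(\Omega)$ and $\partial F_k\ni x_k\to x\in\Omega$. Then $x\in\partial F$. If $x\in\partial^*F$, then $x_k\in\partial^*F_k$ for large $k$, and $\nu_{F_k}(x_k)\to\nu_F(x)$.
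\end{enumerate}
\end{theorem}

We define the \emph{flatness} of $F$ by
\[
\f_F(x,r):=\inf_H\ r^{-n}|(F\Delta H)\cap B_r(x)| ,
\]
where $H$ ranges over all affine half-spaces, including those that contain $B_r(x)$ or miss it. The flatness is scale invariant. For fixed $r$ it is jointly continuous in $x$ and in $F$, with respect to $L^1$ convergence. Since the blow-up at a point of $\partial^*F$ is a half-space \cite[Theorem 15.5]{Maggi},
\begin{equation}\label{e:flatpoint}
\lim_{r\to0}\f_F(x,r)=0\qquad\text{for every }x\notin\Sing F .
\end{equation}

\begin{corollary}\label{c:eps0}
There is $\eps_0=\eps_0(n)>0$ such that $0\notin\Sing F$ whenever $F$ is perimeter minimizing in $B_1$ and $\f_F(0,1)\le\eps_0$.
\end{corollary}

\begin{proof}
Otherwise there are perimeter minimizing sets $F_k$ with $0\in\Sing F_k$ which converge in $L^1(B_1)$ to a half-space $H$. Theorem~\ref{t:tam}(ii) gives first $0\in\partial H=\partial^*H$, and then $0\in\partial^*F_k$ for large $k$. This is a contradiction.
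\end{proof}

We shall use two standard compactness lemmas, one for sets and one for potentials.

\begin{lemma}\label{l:sets}
Let $F_k$ be sets of finite perimeter with $\Psi_{F_k}(0,1)\to0$. Then a subsequence converges in $L^1(B_1)$ to a set $F$ which is perimeter minimizing in $B_1$.
\end{lemma}

\begin{proof}
Comparing $F_k$ with $F_k\setminus B_t$ and letting $t\uparrow1$, we get $P(F_k,B_1)\le P(B_1)+o(1)$. Along a subsequence, therefore, $\sum_k|(F_k\Delta F)\cap B_1|<\infty$ for some set $F$ of finite perimeter. Let $F\Delta G\Subset B_1$. For almost every $t<1$ close to $1$, comparison of $F_k$ with $(G\cap B_t)\cup(F_k\setminus B_t)$ gives
\[
P(F_k,B_t)\le P(G,B_t)+\Hf^{n-1}\bigl((F_k\Delta F)\cap\partial B_t\bigr)+\Psi_{F_k}(0,1),
\]
and the last two terms tend to zero. By lower semicontinuity $P(F,B_t)\le P(G,B_t)$.
\end{proof}

\begin{lemma}\label{l:pot}
Let $1\le a_k\le A$ and $a_k\to a$ in $L^1(B_1)$. Let $w_k\in W^{1,2}(B_1)$ satisfy
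\[
\int_{B_1}|\nabla w_k|^2\le1,\qquad -\Div(a_k\nabla w_k)=g_k,\qquad\|g_k\|_{L^\infty(B_1)}\to0 .
\]
Then, along a subsequence, $\nabla w_k\to\nabla w$ strongly in $L^2_{\rm loc}(B_1)$, where $\int_{B_1}|\nabla w|^2\le1$ and $\Div(a\nabla w)=0$.
\end{lemma}

\begin{proof}
After subtracting constants and passing to a subsequence, there is $w$ such that $z_k:=w_k-w\to0$ weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$. For every $X\in L^2(B_1;\R^n)$ we have $a_kX\to aX$ in $L^2$, so $\Div(a\nabla w)=0$. For $0\le\zeta\in C_c^\infty(B_1)$, testing the equation of $w_k$ with $\zeta z_k$ gives
\[
\int\zeta a_k|\nabla z_k|^2=\int\zeta g_kz_k-\int z_ka_k\nabla w_k\cdot\nabla\zeta-\int\zeta a_k\nabla w\cdot\nabla z_k\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Decay of the Dirichlet energy}\label{s:decay}

We first consider the limit equation. Only a qualitative statement at a single point is needed.

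\begin{lemma}\label{l:linear}
Let $F$ be a set of finite perimeter with $0\notin\Sing F$, and let $1\le\beta\le A$. If $w\in W^{1,2}(B_1)$ solves $\Div(a_F\nabla w)=0$, then for every $\gamma\in(0,n)$
\[
\phi(s):=\int_{B_s}|\nabla w|^2=o(s^\gamma)\qquad\text{as }s\to0 .
\]
\end{lemma}

\begin{proof}
If $0\notin\partial F$, then $w$ is harmonic near $0$ and the claim is clear. So let $0\in\partial^*F$. After a rotation, $F/s\to H:=\{x_n<0\}$ in $L^1(B_1)$ as $s\to0$. We may assume that $\phi(s)>0$ for all $s$.

\medskip\noindent
\textit{Step 1: the flat interface.} Let $\Div(a_H\nabla h)=0$ in $B_1$ with $\int_{B_1}|\nabla h|^2\le1$, and put $h^*(x',x_n)=h(x',-x_n)$. In $B_1^+=B_1\cap\{x_n>0\}$ the functions $h-h^*$ and $h+\beta h^*$ are harmonic. The first has zero trace on $\{x_n=0\}$. The second satisfies the homogeneous Neumann condition there in the weak sense, as one sees by testing the equation with functions even in $x_n$. By odd and even reflection, both extend to harmonic functions in $B_1$, so their gradients are bounded by $C$ in $B_{1/2}$. Since $h$ and $h^*$ are linear combinations of these two functions in $B_1^+$,
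\begin{equation}\label{e:flat}
\int_{B_\theta}|\nabla h|^2\le C\theta^n\qquad\text{for all }\theta\le1/2 .
\end{equation}

\noindent
\textit{Step 2: blow-up.} For any sequence $s_k\to0$, the functions $s_k^{n/2-1}\phi(s_k)^{-1/2}w(s_k\,\cdot)$ have unit Dirichlet energy in $B_1$. Lemma~\ref{l:pot} applies to them with $a_k=a_{F/s_k}\to a_H$. Together with \eqref{e:flat} it gives
\[
\limsup_{s\to0}\frac{\phi(\theta s)}{\phi(s)}\le C\theta^n\qquad\text{for all }\theta\le1/2 .
\]
Take $\gamma'\in(\gamma,n)$ and fix $\theta$ with $C\theta^n<\theta^{\gamma'}$. Then $\phi(\theta s)\le\theta^{\gamma'}\phi(s)$ for all small $s$. As $\phi$ is nondecreasing, iteration gives $\phi(s)=O(s^{\gamma'})$.
\end{proof}

The next proposition is the main step of the proof. The constant $\eps_0$ is that of Corollary~\ref{c:eps0}.

\begin{proposition}\label{p:step}
For every $\alpha\in(0,1)$ there is $\delta=\delta(n,V,A,\alpha)\in(0,\min\{r_0,1/2\})$ with the following property. If $E$ is a minimizer, $x\in\R^n$, $r>0$ and
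\begin{equation}\label{e:good}
\f_E(x,r)<\eps_0,\qquad W_E(x,r)<\delta,
\end{equation}
then there is $\theta\in[\delta,1/2]$ such that
\begin{equation}\label{e:next}
\f_E(x,\theta r)<\eps_0,\qquad W_E(x,\theta r)\le\theta^\alpha W_E(x,r).
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Then for all large $k$ there are a minimizer $E_k$, with parameters $\beta_k,K_k,Q_k,R_k$, and a ball $B_{r_k}(x_k)$ such that
\[
\f_{E_k}(x_k,r_k)<\eps_0,\qquad r_k\le W_k:=W_{E_k}(x_k,r_k)<1/k,
\]
but \eqref{e:next} holds for no $\theta\in[1/k,1/2]$. Rescale by setting
\[
F_k:=\frac{E_k-x_k}{r_k},\qquad a_k:=\1_{F_k^c}+\beta_k\1_{F_k},\qquad
w_k(y):=\frac{Q_k\,u_{E_k}(x_k+r_ky)}{\sqrt{r_kW_k}} .
\]
Then $\int_{B_1}|\nabla w_k|^2\le1$. Since $r_k\le W_k$ and $0\le\rho_{E_k}\le C$, we also have $|\Div(a_k\nabla w_k)|\le Cr_k$ and
\begin{equation}\label{e:ratio}
\frac{W_{E_k}(x_k,\theta r_k)}{W_k}\le\theta+\theta^{1-n}\int_{B_\theta}|\nabla w_k|^2\qquad\text{for all }\theta\in(0,1).
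\end{equation}

By Proposition~\ref{p:local}, $\Psi_{F_k}(0,1)\le CW_k\to0$. Lemmas~\ref{l:sets} and~\ref{l:pot} give a subsequence along which $\beta_k\to\beta$, $F_k\to F$ in $L^1(B_1)$, and $\nabla w_k\to\nabla w$ in $L^2_{\rm loc}(B_1)$. Here $F$ is perimeter minimizing in $B_1$ and $\Div(a_F\nabla w)=0$. As $\f_F(0,1)\le\eps_0$, Corollary~\ref{c:eps0} shows that $0\notin\Sing F$. By \eqref{e:flatpoint} and Lemma~\ref{l:linear} with $\gamma=n-1+\alpha$, we can fix $\theta\in(0,1/2]$ so small that
\[
\f_F(0,\theta)<\eps_0,\qquad\theta+\theta^{1-n}\int_{B_\theta}|\nabla w|^2<\theta^\alpha .
\]
For large $k$ these strict inequalities also hold for $F_k$ and $w_k$, and $\theta\ge1/k$. In view of \eqref{e:ratio}, $E_k$ then satisfies \eqref{e:next}, a contradiction.
\end{proof}

Directly from \eqref{e:W},
\begin{equation}\label{e:mono}
W_E(y,s)\le(r/s)^{n-1}W_E(x,r)\qquad\text{whenever }B_s(y)\subset B_r(x).
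\end{equation}

\begin{corollary}\label{c:decay}
Let $\alpha$ and $\delta$ be as above, and let the minimizer $E$ satisfy \eqref{e:good}. Then $\f_E(x,s)<\eps_0$ for some arbitrarily small radii $s$, and
\begin{equation}\label{e:decay}
\Psi_E(x,s)\le CW_E(x,s)\le C\delta^{-n}(s/r)^\alpha\qquad\text{for all }s\le r .
\end{equation}
\end{corollary}

\begin{proof}
Conclusion \eqref{e:next} implies \eqref{e:good} at the radius $\theta r$. By induction we find radii $s_0=r$ and $s_{j+1}\in[\delta s_j,s_j/2]$ with $\f_E(x,s_j)<\eps_0$ and $W_E(x,s_j)\le(s_j/r)^\alpha W_E(x,r)$. If $s_{j+1}<s\le s_j$, then $s_j\le s/\delta$, and \eqref{e:mono} gives
\[
W_E(x,s)\le\delta^{1-n}(s_j/r)^\alpha\le\delta^{-n}(s/r)^\alpha .
\]
The first inequality in \eqref{e:decay} is \eqref{e:Psi}, which applies because $r<\delta<r_0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:eps}}\label{s:proofs}

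To estimate the exceptional set we use three classical facts.
\begin{enumerate}[(a)]
\item There is $p=p(n,B)\in(1,2]$ such that $|\nabla u|^2\in L^p_{\rm loc}(\R^n)$ whenever $u\in W^{1,2}_{\rm loc}(\R^n)$, $a$ is measurable with $1\le a\le B$, and $\Div(a\nabla u)\in L^\infty(\R^n)$. This is Meyers' theorem \cite{Meyers}.
\item If $g\in L^1_{\rm loc}(\R^n)$ and $0<d<n$, then $\lim_{r\to0}r^{-d}\int_{B_r(x)}|g|=0$ for $\Hf^d$-almost every $x$, see \cite[Theorem 2.10]{EG}.
\item If $S\subset\R^n$ and $d>0$, then $\limsup_{r\to0}r^{-d}\Hf^d_\infty(S\cap B_r(x))>0$ for $\Hf^d$-almost every $x\in S$, where $\Hf^d_\infty$ is the Hausdorff content, see \cite[Proposition 11.3]{Giusti}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be as in (a), and set $\eta:=p-1$ and $d:=n-1-\eta=n-p$. Note that $d\ge n-2>\max\{n-8,0\}$. We apply the preceding sections with $A=\beta+K+K^{-1}+Q$; this choice does not affect $\eta$.

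\medskip\noindent
\textit{Step 1: the regular set.} For $\alpha\in(0,1)$, let $U$ be the set of all $x\in\R^n$ which satisfy \eqref{e:good} for some $r>0$. This set does not depend on $\alpha$. Indeed, by Corollary~\ref{c:decay}, each of its points admits radii at which $\f_E<\eps_0$ and $W_E$ is as small as we please.

For fixed $r$, the conditions \eqref{e:good} are open in $x$. Hence $U$ is open and, by \eqref{e:decay}, for every $\alpha$ each point of $U$ has a neighborhood in which $E$ is $\alpha$-almost minimal. By Theorem~\ref{t:tam}(i), the set
\[
\Sigma_E:=\partial E\setminus(U\cap\partial^*E)
\]
is closed, $\partial E\setminus\Sigma_E$ is a $C^{1,\vartheta}$ hypersurface for every $\vartheta<1/2$, and $\Hf^d(\Sigma_E\cap U)=0$. It remains to show that $\Hf^d(\R^n\setminus U)=0$.

\medskip\noindent
\textit{Step 2: points where the energy concentrates.} By H\"older's inequality,
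\[
D_E(x,r)^p\le Cr^{-d}\int_{B_r(x)}|\nabla u_E|^{2p}.
\]
Since $\rho_E$ is bounded, (a) and (b) show that $W_E(x,r)\to0$ as $r\to0$ for $\Hf^d$-almost every $x$. So it suffices to prove that $\Hf^d(S)=0$, where
\[
S:=\Bigl\{x\in\R^n\setminus U:\ \lim_{r\to0}W_E(x,r)=0\Bigr\}.
\]

\noindent
\textit{Step 3: the remaining points.} Suppose that $\Hf^d(S)>0$. By (c) there are $x\in S$, $c>0$ and $r_k\to0$ such that the sets $S_k:=(S-x)/r_k$ satisfy $\Hf^d_\infty(S_k\cap B_{1/2})\ge c$. Since $W_E(x,r_k)\to0$, Proposition~\ref{p:local} and Lemma~\ref{l:sets} allow us to assume that $(E-x)/r_k\to F$ in $L^1(B_1)$, with $F$ perimeter minimizing in $B_1$.

By Theorem~\ref{t:tam}(i), $B_1\cap\Sing F$ lies in an open set $O$ with $\Hf^d_\infty(O)<c$. We can therefore pick $y_k\in(S_k\cap B_{1/2})\setminus O$. Along a subsequence $y_k\to y\in\overline{B_{1/2}}\setminus O$. Then $y\notin\Sing F$, so \eqref{e:flatpoint} gives $t\in(0,1/2)$ with $\f_F(y,t)<\eps_0$. The points $z_k:=x+r_ky_k$ belong to $S$, and by \eqref{e:mono} they satisfy
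\[
\f_E(z_k,tr_k)\to\f_F(y,t)<\eps_0,\qquad W_E(z_k,tr_k)\le t^{1-n}W_E(x,r_k)\to0 .
\]
Hence $z_k\in U$ for large $k$, which contradicts $z_k\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Consider minimizers $E_k$, points $x_k\in\partial E_k$ and radii $r_k$ with $\e_{E_k}(x_k,r_k)+W_{E_k}(x_k,r_k)\to0$. It is enough to show that the conclusion holds along a subsequence. After rotations, the direction $e_n$ is optimal in each excess. By Proposition~\ref{p:local} and Lemma~\ref{l:sets} we may assume that $F_k:=(E_k-x_k)/r_k\to F$ in $L^1(B_1)$. For $\zeta\in C^1_c(B_1;[0,1])$, lower semicontinuity gives
\[
\int_{\partial^*F}\zeta\,(1-\nu_F\cdot e_n)\,d\Hf^{n-1}\le\liminf_{k\to\infty}\int_{\partial^*F_k}\zeta\,(1-\nu_{F_k}\cdot e_n)\,d\Hf^{n-1}=0 .
\]
Thus $D\1_F=-e_n|D\1_F|$ in $B_1$, so that $F$ agrees in $B_1$ with a half-space $\{y_n<c\}$.

It follows from this and \eqref{e:mono} that, for large $k$, the set $E_k$ satisfies \eqref{e:good} with $\alpha=2\vartheta$ in every ball $B_{r_k/4}(x_k+r_ky)$ with $y\in B_{3/4}$. By \eqref{e:decay}, the sets $F_k$ are then $2\vartheta$-almost minimal in $B_{3/4}$, with constants independent of $k$.

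We now apply Theorem~\ref{t:tam}(ii). Since $0\in\partial F_k$, we get $c=0$. On the compact cylinder $Z=\{|y'|\le1/2,\ |y_n|\le1/2\}\subset B_{3/4}$ we get, for large $k$,
\[
\partial F_k\cap Z\subset\partial^*F_k\cap\{|y_n|<1/4\},\qquad \nu_{F_k}\cdot e_n>1/2\quad\text{on }\partial F_k\cap Z .
\]
By $L^1$ convergence, $F_k$ then contains the bottom of $Z$ and misses its top. So every vertical segment joining them meets $\partial F_k$. Each intersection is a transversal exit from $F_k$, hence there is exactly one. By Theorem~\ref{t:tam}(i) and the implicit function theorem, $F_k$ agrees in $Z\supset B_{1/2}$ with the subgraph of a $C^{1,\vartheta}$ function. Reversing the last coordinate turns it into an epigraph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L.~Ambrosio and G.~Buttazzo, \emph{An optimal design problem with perimeter penalization}, Calc. Var. Partial Differential Equations \textbf{1} (1993), 55--69.

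\bibitem{AP} L.~Ambrosio and E.~Paolini, \emph{Partial regularity for quasi minimizers of perimeter}, Ricerche Mat. \textbf{48} (1999), suppl., 167--186.

\bibitem{DF} G.~De Philippis and A.~Figalli, \emph{A note on the dimension of the singular set in free interface problems}, Differential Integral Equations \textbf{28} (2015), 523--536.

\bibitem{DHV} G.~De Philippis, J.~Hirsch and G.~Vescovo, \emph{Regularity of minimizers for a model of charged droplets}, arXiv:1901.02546 (2019).

\bibitem{EL} L.~Esposito and L.~Lamberti, \emph{Regularity results for an optimal design problem with lower order terms}, arXiv:2111.07197 (2021).

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of functions}, revised ed., CRC Press, 2015.

\bibitem{FJ} N.~Fusco and V.~Julin, \emph{On the regularity of critical and minimal sets of a free interface problem}, Interfaces Free Bound. \textbf{17} (2015), 117--142.

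\bibitem{Giusti} E.~Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{GNR15} M.~Goldman, M.~Novaga and B.~Ruffini, \emph{Existence and stability for a non-local isoperimetric model of charged liquid drops}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 1--36.

\bibitem{GNR21} M.~Goldman, M.~Novaga and B.~Ruffini, \emph{Reifenberg flatness for almost-minimizers of the perimeter under minimal assumptions}, arXiv:2104.09851 (2021).

\bibitem{GNR22} M.~Goldman, M.~Novaga and B.~Ruffini, \emph{Rigidity of the ball for an isoperimetric problem with strong capacitary repulsion}, arXiv:2201.04376 (2022).

\bibitem{GMT} E.~Gonzalez, U.~Massari and I.~Tamanini, \emph{On the regularity of boundaries of sets minimizing perimeter with a volume constraint}, Indiana Univ. Math. J. \textbf{32} (1983), 25--37.

\bibitem{Lin} F.-H. Lin, \emph{Variational problems with free interfaces}, Calc. Var. Partial Differential Equations \textbf{1} (1993), 149--168.

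\bibitem{Maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Meyers} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{MV} E.~Mukoseeva and G.~Vescovo, \emph{Minimality of the ball for a model of charged liquid droplets}, arXiv:1912.07092 (2019).

\bibitem{MN} C.~B. Muratov and M.~Novaga, \emph{On well-posedness of variational models of charged drops}, Proc. R. Soc. A \textbf{472} (2016), 20150808.

\bibitem{Rayleigh} Lord Rayleigh, \emph{On the equilibrium of liquid conducting masses charged with electricity}, Phil. Mag. \textbf{14} (1882), 184--186.

\bibitem{Tam82} I.~Tamanini, \emph{Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. \textbf{334} (1982), 27--39.

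\bibitem{Tam84} I.~Tamanini, \emph{Regularity results for almost minimal oriented hypersurfaces in $\R^n$}, Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce \textbf{1} (1984), 1--92.

\end{thebibliography}

\end{document}
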